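\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,lmodern,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\Fg}{\mathcal{F}_g}
\newcommand{\Hg}{\mathcal{H}_g}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tp}[1]{{}^t{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}

\title[Orr's theorems on isogeny classes]{A short proof of Orr's theorems on families with many isogenous fibres}
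\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orr proved that an irreducible curve in the Siegel moduli space which meets an isogeny class infinitely often is weakly special, and he obtained a product decomposition for subvarieties of higher dimension.
We give a shorter proof of both results, over $\C$ and for isogenies which need not respect the polarisations.
The main observation is that the quotient of two Galois conjugate isogenies does respect them.
We count these quotients, and the height bound that this requires comes from the Cauchy--Schwarz inequality.
A supplementary section deduces that the subvariety is weakly special in every dimension, a theorem of Richard and Yafaev.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Ag$ for the coarse moduli space of $g$-dimensional principally polarised abelian varieties, and $A_t$ for the abelian variety attached to $t \in \Ag(\C)$.
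The \textbf{isogeny class} of a point $s$ consists of all $t$ for which there is an isogeny $A_s \to A_t$, whether or not it is compatible with the polarisations.
Our subject is the following form, due to Orr~\cite{Orr15}, of a conjecture of André~\cite{Andre} and Pink~\cite{Pink}.

\begin{conjecture} \label{conj}
If an irreducible closed subvariety $Z \subset \Ag$ over $\C$ has Zariski dense intersection with the isogeny class $\Lambda$ of some $s \in \Ag(\C)$, then $Z$ is weakly special.
\end{conjecture}

We give a new proof of the two main theorems of~\cite{Orr15}.

\begin{theorem} \label{curves}
Conjecture~\ref{conj} is true if $\dim Z = 1$.
\end{theorem}

\begin{theorem} \label{higher}
Suppose that $Z$ satisfies the hypothesis of Conjecture~\ref{conj} and is not a point.
Then $Z$ lies in a special subvariety which decomposes as a product $S_1 \times S_2$ of Shimura varieties, in such a way that $\dim S_1 > 0$ and $Z = S_1 \times Z'$ with $Z' \subset S_2$ closed and irreducible.
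\end{theorem}

Points are tacitly excluded in~\cite{Orr15} too.
As usual, products of Shimura varieties are taken up to a finite cover; section~\ref{sec:ws} makes this precise.

Before Orr's work, the conjecture had been proved for Galois generic $s$ by Pink~\cite{Pink}.
For curves it had been proved by Edixhoven and Yafaev~\cite{EY} when $s$ is special, and by Habegger and Pila~\cite{HP} in products of modular curves.
Orr later found a second route to his result, through comparison theorems for polarised and unpolarised isogenies~\cite{Orr17}.
The whole conjecture is now a theorem of Richard and Yafaev~\cite{RY24,RY25}, who treat all Shimura varieties of abelian type using a uniform version of Faltings' theorem and $p$-adic geometric invariant theory.
For more general statements see \cite{RY26,Richard}.
The Zilber--Pink conjecture, which implies Conjecture~\ref{conj}, is the subject of a recent preprint~\cite{OAI} that we have not examined and do not use.

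\medskip

Like Orr, we follow the strategy of Pila and Zannier~\cite{PZ} in the form introduced in~\cite{HP}, where one counts matrices of isogenies.
For $t \in \Lambda$, the Masser--Wüstholz theorem provides an isogeny $f \colon A_s \to A_t$ whose degree is polynomially bounded by the number of Galois conjugates of~$t$.
The difficulty is that $f$ may ignore the polarisations.
Its matrix then does not act on the Siegel upper half space, and its height is not controlled by $\deg f$.
Section~4 of~\cite{Orr15} is devoted to overcoming this.
There $f$ is modified by a unit of $\End A_s$, found using the Albert classification and quantitative reduction theory for the unit group.
Next a symplectic basis of small height is constructed, and its period matrix is bounded by an argument of Dill.
A further height estimate is then needed to return to the fundamental domain.

We need none of these steps, because we never write down a matrix for~$f$.
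The polarisation which $f$ induces on $A_s$ may be complicated, but it is Galois invariant.
It therefore cancels in $f^\sigma \circ f^{-1}$, which is represented by a \emph{symplectic} matrix with denominator dividing $\deg f$ (Lemma~\ref{conjugates}).
So we compare $t$ with its own conjugates, and count uniformly in~$t$.
For special points, relating conjugates by Hecke correspondences is a familiar idea, used for example in~\cite{EY}.

The only height bound left to prove concerns symplectic matrices which carry one point of the fundamental domain to another (Proposition~\ref{height}).
Polynomial bounds of this kind are due to Habegger and Pila for $g=1$ \cite[Lemma~5.2]{HP} and to Orr for all reductive groups~\cite{Orr18}, and a related bound is used in~\cite{RY24}.
We give an independent proof of the case we need, in a few lines.

The other inputs are those of~\cite{Orr15}: Pila's counting theorem, definability of the uniformisation, the isogeny theorem over number fields, Noot's specialisation theorem and the geometric results recalled in section~\ref{sec:ws}.
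We also quote the classical fact that an abelian variety has finitely many principal polarisations up to isomorphism, for which no bound is required.
As in~\cite{Orr15}, Theorem~\ref{curves} does not depend on the Ax--Lindemann theorem.

Section~\ref{sec:main} proves the main theorems from two estimates, which are established in sections \ref{sec:height} and~\ref{sec:isog}.
Section~\ref{sec:full} is a supplement and is not used in that proof.
It shows that ideas from~\cite{RY24} lead quickly from Theorem~\ref{higher} to the whole of Conjecture~\ref{conj}.

\section{Weakly special subvarieties} \label{sec:ws}

Everything in this section is known.
Let $\Hg$ be the Siegel upper half space and $\pi \colon \Hg \to \Ag(\C)$ the quotient by $\Sp_{2g}(\Z)$.

Take a Shimura sub-datum $(H,X_H) \subset (\GSp_{2g},\Hg^\pm)$ and a splitting of its adjoint datum as $(H_1,X_1) \times (H_2,X_2)$, where either factor may be trivial.
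A component of $X_H$ lying in $\Hg$ is then a product $X_1^+ \times X_2^+$.
For small enough arithmetic groups~$\Gamma_i$, the map $\pi$ induces a finite morphism
\[ \iota \colon S_1 \times S_2 \to \Ag, \qquad S_i = \Gamma_i \backslash X_i^+ . \]
The images of such morphisms are the \textbf{special} subvarieties, and the sets $\iota(S_1 \times \{s_2\})$ are the \textbf{weakly special} subvarieties.
The equation $Z = S_1 \times Z'$ in Theorem~\ref{higher} stands for $Z = \iota(S_1 \times Z')$.

An \textbf{algebraic subvariety} of $\Hg$ will mean an irreducible analytic component of the intersection of $\Hg$ with a complex algebraic set of symmetric matrices.
Let $Z \subset \Ag$ be closed and irreducible.

\begin{theorem}[Ullmo--Yafaev \cite{UY}] \label{uy}
If some irreducible component of $\pi^{-1}(Z)$ is algebraic, then $Z$ is weakly special.
\end{theorem}

The next two results are needed only when $\dim Z > 1$.

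\begin{theorem}[{Pila--Tsimerman \cite[Theorem~1.1]{PT}}] \label{al}
If $W$ is maximal among the algebraic subvarieties of $\Hg$ contained in $\pi^{-1}(Z)$, then $\pi(W)$ is weakly special.
\end{theorem}

\begin{theorem}[{Ullmo \cite[Théorème~1.3]{Ullmo}, with Theorem~\ref{al}}] \label{ullmo}
If the weakly special subvarieties of positive dimension contained in $Z$ have Zariski dense union in $Z$, then $Z$ satisfies the conclusion of Theorem~\ref{higher}.
\end{theorem}

Let $Z_1$ be the Zariski closure of the union of the sets $\pi(W)$, where $W$ runs over the algebraic curves of $\Hg$ contained in $\pi^{-1}(Z)$.
Put $Z^\circ = Z \setminus Z_1$.

\begin{lemma} \label{arc}
A connected semialgebraic subset $\Sigma \subset \pi^{-1}(Z)$ which contains a point $z \in \pi^{-1}(Z^\circ)$ is equal to $\{z\}$.
\end{lemma}

\begin{proof}
Otherwise $z$ is in the closure of $\Sigma \setminus \{z\}$.
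The Nash curve selection lemma \cite[Proposition~8.1.13]{BCR} gives a real analytic semialgebraic map $\alpha$ on $(-1,1)$ with $\alpha(0) = z$ and $\alpha((0,1)) \subset \Sigma \setminus \{z\}$.
Near $0$ it extends to a holomorphic map from a disc to $\Hg$ whose entries are algebraic functions.
The image of the disc lies in an algebraic curve $W$ of~$\Hg$.
This curve meets the analytic set $\pi^{-1}(Z)$ in uncountably many points, so is contained in it.
Hence $\pi(z) \in Z_1$, a contradiction.
\end{proof}

\section{Proof of the main theorems} \label{sec:main}

Fix $s$, its isogeny class $\Lambda$ and an irreducible closed subvariety $Z \subset \Ag$.
Choose a finitely generated field $K \subset \C$ over which $Z$, $Z_1$, the abelian variety $A = A_s$ and all homomorphisms $A \to A^\vee$ are defined.
This is possible because $\Hom(A,A^\vee)$ is a finitely generated group.
Let $\bar K$ be the algebraic closure of $K$ in~$\C$.
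Quotients of $A$ by finite subgroups, and their polarisations, are defined over $\bar K$, so $\Lambda \subset \Ag(\bar K)$.

\subsection{Definability and counting}

Let $\Fg \subset \Hg$ be Siegel's fundamental domain.
We work in the o-minimal structure $\R_{\mathrm{an,exp}}$~\cite{vdDM}, in which $\pi|_{\Fg}$ is definable by a theorem of Peterzil and Starchenko~\cite{PS}.
The \textbf{height} of a rational vector is the largest absolute value of a numerator or denominator of its entries, written in lowest terms.

A \textbf{block} is a connected definable set which is everywhere regular of some dimension $w$, and which lies in a semialgebraic set that is also everywhere regular of dimension~$w$.
It is open in that semialgebraic set.
Thus each point of a block has a connected semialgebraic neighbourhood in the block.
We use the following refinement of the Pila--Wilkie theorem.

\begin{theorem}[{Pila \cite[Theorem~3.6]{Pila}}] \label{pw}
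Let $E \subset \R^a \times \R^b$ be definable and let $\epsilon > 0$.
There is a constant $c = c(E,\epsilon)$ such that, for all $y \in \R^b$ and $T \geq 1$, the rational points of height at most $T$ in the fibre $E_y \subset \R^a$ are covered by at most $cT^\epsilon$ blocks contained in~$E_y$.
\end{theorem}

\subsection{Outline of the argument}

Let $t = \pi(\tau)$ and $t' = \pi(\tau')$, and let $n$ be a positive integer.
Call $t'$ an \textbf{$n$-neighbour} of $t$ if $\tau' = \gamma\tau$ for some $\gamma \in \Sp_{2g}(\Q)$ such that $n\gamma$ has integer entries.
The condition on $\gamma$ is stable under multiplication by $\Sp_{2g}(\Z)$ on either side, so the choice of $\tau$ and $\tau'$ does not matter.

We shall play the following two statements against each other.

\begin{proposition} \label{count}
For each $\epsilon > 0$ there is a constant $c = c(Z,\epsilon)$ such that, for all $t \in \Ag(\C)$ and all $n \geq 1$, at most $cn^\epsilon$ points of $Z^\circ$ are $n$-neighbours of~$t$.
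\end{proposition}

\begin{lemma} \label{conjugates}
If there is an isogeny $A \to A_t$ of degree $n$, then every $\Gal(\bar K/K)$-conjugate of $t$ is an $n$-neighbour of~$t$.
\end{lemma}

By the isogeny theorem, $t$ has at least a fixed power of $n$ conjugates when $n$ is minimal.
So $n$ is bounded on $Z^\circ \cap \Lambda$, and this set is finite.

We record an identity which will be used twice.
If $J$ is the matrix of the standard symplectic form and $\gamma \in \Sp_{2g}(\R)$, then
\begin{equation} \label{J}
\tp{\gamma}^{-1} = J \gamma J^{-1}.
\end{equation}
Thus $\gamma$ and $\tp{\gamma}^{-1}$ have the same entries, up to order and sign.

\subsection{Proof of Proposition~\ref{count}}

Consider the definable family
\[ E_\tau = \{ \gamma \in \Sp_{2g}(\R) \mid \gamma\tau \in \Fg \cap \pi^{-1}(Z) \}, \qquad \tau \in \Hg . \]
Choose $\tau \in \Fg$ above~$t$.
For each $n$-neighbour $t' \in Z^\circ$, choose $\tau' \in \Fg$ above $t'$ and $\gamma \in \Sp_{2g}(\Q)$ with $\gamma\tau = \tau'$ and $n\gamma$ integral.
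Then $\gamma \in E_\tau$, and by Proposition~\ref{height} below its height is at most $c(g)n^2$.
By Theorem~\ref{pw} with exponent $\epsilon/2$, all these matrices lie in at most $c(Z,\epsilon)n^\epsilon$ blocks contained in~$E_\tau$.

Suppose that the block $V$ contains the matrix chosen for~$t'$.
The set $\{ \delta \in V \mid \delta\tau = \tau' \}$ is non-empty and closed in~$V$.
It is also open.
Indeed, if $N \subset V$ is a connected semialgebraic neighbourhood of one of its points, then $N\tau$ is a connected semialgebraic subset of $\pi^{-1}(Z)$ containing $\tau'$, so $N\tau = \{\tau'\}$ by Lemma~\ref{arc}.
Since $V$ is connected, $V\tau = \{\tau'\}$.
Hence each block accounts for at most one point~$t'$.
\qed

\subsection{Proof of Lemma~\ref{conjugates}}

Let $(B,\lambda)$ be a principally polarised abelian variety over $\bar K$ representing $t$, and let $f \colon A \to B$ have degree~$n$.
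For $\sigma \in \Gal(\bar K/K)$, the point $\sigma(t)$ is represented by $(B^\sigma,\lambda^\sigma)$, and we have an isogeny $f^\sigma \colon A \to B^\sigma$.
The polarisation $f^*\lambda = f^\vee \lambda f$ belongs to $\Hom(A,A^\vee)$, so it is fixed by~$\sigma$:
\[ (f^\sigma)^* \lambda^\sigma = f^* \lambda . \]
It follows that the isomorphism of rational Hodge structures
\[ f^\sigma_* \circ f_*^{-1} \colon H_1(B,\Q) \to H_1(B^\sigma,\Q) \]
carries the symplectic form of $\lambda$ to that of~$\lambda^\sigma$.
Its matrix $m$ with respect to symplectic bases of $H_1(B,\Z)$ and $H_1(B^\sigma,\Z)$ is therefore in $\Sp_{2g}(\Q)$.
Moreover $nm$ is integral, because $f_*H_1(A,\Z)$ has index $n$ in $H_1(B,\Z)$.
The period matrices of the two bases satisfy $\tau' = \gamma\tau$ with $\gamma = \tp{m}^{-1}$, and $n\gamma$ is integral by~\eqref{J}.
\qed

\subsection{Completion of the proofs of Theorems \ref{curves} and~\ref{higher}}

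Let $t \in Z^\circ \cap \Lambda$, let $d = [K(t):K]$ and let $n$ be the least degree of an isogeny $A \to A_t$.
Proposition~\ref{isog} below gives $n \leq c_1 d^\kappa$.
The $d$ conjugates of $t$ lie in $Z^\circ$, since $Z^\circ$ is defined over~$K$.
So Lemma~\ref{conjugates} and Proposition~\ref{count} give $d \leq c_2 n^{1/(2\kappa)}$.
Together these yield
\[ n \leq c_1 c_2^\kappa \, n^{1/2}, \]
with constants independent of~$t$.
Hence $n$ is bounded.

Now $A$ has finitely many subgroups of bounded order.
Each quotient has finitely many principal polarisations up to isomorphism, by the theorem of Narasimhan and Nori~\cite{NN}.
Therefore $Z^\circ \cap \Lambda$ is finite.
If $Z \cap \Lambda$ is Zariski dense in $Z$ and $\dim Z > 0$, we conclude that $Z_1 = Z$.

In particular $\pi^{-1}(Z)$ contains an algebraic curve.
When $\dim Z = 1$, this curve is an irreducible component of $\pi^{-1}(Z)$, and Theorem~\ref{uy} gives Theorem~\ref{curves}.

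In general, each algebraic curve in $\pi^{-1}(Z)$ lies in a maximal algebraic subvariety of $\pi^{-1}(Z)$.
The image of the latter has positive dimension and is weakly special by Theorem~\ref{al}.
Since $Z_1 = Z$, the union of these images is Zariski dense in $Z$, and Theorem~\ref{ullmo} gives Theorem~\ref{higher}.
\qed

\section{Heights of symplectic matrices} \label{sec:height}

\begin{proposition} \label{height}
Let $\tau,\tau' \in \Fg$ and $\gamma \in \Sp_{2g}(\Q)$ satisfy $\gamma\tau = \tau'$.
If $n$ is a positive integer such that $n\gamma$ is integral, then the entries of $\gamma$ have absolute value at most $c(g)n$.
\end{proposition}

\begin{proof}
Call a matrix bounded if its entries are bounded in terms of $g$ alone.

For $\tau = X+iY \in \Hg$, put $P(\tau) = b\,\tp{b}$, where $b \in \Sp_{2g}(\R)$ sends $i1_g$ to~$\tau$.
This is independent of $b$ because the stabiliser of $i1_g$ consists of orthogonal matrices.
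The matrix $P(\tau)$ is positive definite of determinant~$1$, and $P(\gamma\tau) = \gamma P(\tau)\,\tp{\gamma}$.
Explicitly, we may take
\[ b = \begin{pmatrix} Y^{1/2} & XY^{-1/2} \\ 0 & Y^{-1/2} \end{pmatrix},
\qquad
P(\tau) = \begin{pmatrix} Y + XY^{-1}X & XY^{-1} \\ Y^{-1}X & Y^{-1} \end{pmatrix}. \]

On $\Fg$ we have the classical inequalities of Minkowski and Siegel (see \cite[section~2]{PT}):
\[ |x_{ij}| \leq \tfrac12, \qquad |y_{ij}| \leq y_{ii}, \qquad y_{ii} \geq \tfrac{\sqrt3}{2}, \qquad y_{11} \dotsm y_{gg} \leq c_0(g) \det Y . \]
Put $\Delta = \diag(y_{11},\dotsc,y_{gg})$ and $Q = \Delta^{-1}Y$.
The inequalities show that $X$, $Q$ and $\Delta^{-1}$ are bounded and that $\det Q \geq 1/c_0(g)$.
So $Q^{-1}$ and $Y^{-1} = Q^{-1}\Delta^{-1}$ are bounded as well.
Using $\Delta Y^{-1} = \tp{Q}^{-1}$, we can factor $P = P(\tau)$ as $DR$, where
\[ D = \begin{pmatrix} \Delta & 0 \\ 0 & \Delta^{-1} \end{pmatrix},
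\qquad
R = \begin{pmatrix} Q + \Delta^{-1}XY^{-1}X & \Delta^{-1}XY^{-1} \\ \tp{Q}^{-1}X & \tp{Q}^{-1} \end{pmatrix}. \]
The matrix $R$ is bounded and has determinant~$1$.
Hence the entries of $R$ and $R^{-1}$ have absolute value at most some $C = C(g)$.
Factor $P' = P(\tau')$ as $D'R'$ in the same way, and write $d_i$, $d'_i$ for the diagonal entries of $D$,~$D'$.

The entry $\gamma_{ij}$ is the scalar product of the $i$-th row of $\gamma P^{1/2}$ with the $j$-th column of $P^{-1/2}$.
Since $P' = \gamma P\,\tp{\gamma}$, the Cauchy--Schwarz inequality gives
\[ \gamma_{ij}^2 \leq P'_{ii} \, (P^{-1})_{jj} \leq C^2 d'_i/d_j . \]
As $n\gamma_{ij}$ is an integer, we have $|\gamma_{ij}| \leq n\gamma_{ij}^2$.
Therefore
\[ \bigl| (D'^{-1}\gamma D)_{ij} \bigr| = |\gamma_{ij}| \, d_j/d'_i \leq C^2 n . \]
Finally,
\[ \tp{\gamma}^{-1} = P'^{-1}\gamma P = R'^{-1} (D'^{-1}\gamma D) R . \]
So the entries of $\tp{\gamma}^{-1}$ have absolute value at most $4g^2C^4n$.
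By~\eqref{J} the same holds for~$\gamma$.
\end{proof}

\section{Isogeny estimates over finitely generated fields} \label{sec:isog}

We start from the isogeny theorem of Masser and Wüstholz~\cite{MW}, in a form which follows from the explicit bound of Gaudron and Rémond \cite[Théorème~1.4]{GR}.

\begin{theorem} \label{mw}
Let $A_0$ be an abelian variety of dimension $g$ over a number field~$k$.
There are positive constants $c = c(A_0,k)$ and $\kappa = \kappa(g)$ with the following property.
If $L/k$ is finite and $B_0$ is an abelian variety over $L$ which is $L$-isogenous to $A_0$, then some isogeny $A_0 \to B_0$ has degree at most $c[L:k]^\kappa$.
\end{theorem}

We need the following consequence, in the notation of section~\ref{sec:main}.
Its proof is a condensed variant of Orr's specialisation argument \cite[section~5]{Orr15}, which he bases on one of Raynaud.

\begin{proposition} \label{isog}
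There is a constant $c_1 = c_1(A,K)$ such that every $t \in \Lambda$ admits an isogeny $A \to A_t$ of degree at most $c_1[K(t):K]^\kappa$.
\end{proposition}

\begin{proof}
Suppose first that $K$ is a number field.
Lift $t$ to the fine moduli space with full level~$3$ structure, and adjoin to $K$ the coordinates of this lift and of the points of $A[3]$.
This gives an extension $L/K(t)$, of degree bounded in terms of $g$, and a model of $A_t$ over $L$, such that the $3$-torsion points of both abelian varieties are $L$-rational.
All homomorphisms between them are then defined over~$L$ by~\cite{Silverberg}, and Theorem~\ref{mw} applies.
This argument is valid for any abelian variety over a number field in place of~$A$.

In general, spread $A$ out to an abelian scheme over a smooth $\Q$-variety $U$ with function field~$K$.
By \cite[Corollary~1.5]{Noot}, there is a closed point $u \in U$ whose fibre $A_0$ has the same geometric endomorphism ring as~$A$.
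Its residue field $k$ is a number field.
The local ring at $u$ has completion $k[[z_1,\dotsc,z_r]]$, so the lexicographic order of vanishing is a valuation on $K$, centred at $u$, with residue field~$k$.
Extend it to $\bar K$, with valuation ring $\cO$ and residue field~$\bar k$.
None of these choices depends on~$t$.

Since the residue characteristic is $0$, each $A[m]$ extends to a constant group scheme over~$\cO$.
So the quotient $B = A_t$ of $A$ extends to an abelian scheme over $\cO$, with special fibre $B_0$ say, and reduction is bijective on torsion points.
Homomorphisms and polarisations extend too, because $\cO$ is normal.
Thus $t$ reduces to a point $t_0 \in \Ag(\bar k)$ with underlying abelian variety~$B_0$.
This point is defined over the residue field of $K(t)$, whence $[k(t_0):k] \leq [K(t):K]$.
By the first paragraph there is an isogeny $A_0 \to B_0$ of degree at most $c_1[K(t):K]^\kappa$.

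It remains to lift this isogeny.
The reduction map
\[ \Hom_{\bar K}(A,B) \to \Hom_{\bar k}(A_0,B_0) \]
is injective and preserves degrees.
Its cokernel is finite, because the two groups have the same ranks as $\End_{\bar K} A$ and $\End_{\bar k} A_0$ respectively.
Its cokernel is also torsion-free: if the reduction of $h$ is divisible by $m$, then $h$ kills $A[m]$ and so is divisible by~$m$.
Hence the map is bijective.
\end{proof}

This completes the proof of Theorems \ref{curves} and~\ref{higher}.

\section{Supplement: the conjecture in every dimension} \label{sec:full}

The introduction of~\cite{Orr15} identifies an obstacle to deducing Conjecture~\ref{conj} from Theorem~\ref{higher} by induction: the product $S_1 \times S_2$ may not come from a splitting of the abelian varieties.
The next lemma removes it.
The lemma is a version of results of Richard and Yafaev on geometric Hecke orbits \cite[section~2]{RY24}, and the induction which follows is modelled on theirs.
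The rigidity argument in the proof goes back to Richardson~\cite{Richardson}.
We keep the notation of section~\ref{sec:ws}.

\begin{lemma} \label{products}
The set $\Sigma = (X_1^+ \times X_2^+) \cap \pi^{-1}(\Lambda)$ is a finite union of products $\Sigma_1 \times \Sigma_2$ with $\Sigma_i \subset X_i^+$.
\end{lemma}

\begin{proof}
Regard points of $\Hg$ as Hodge structures $\C^\times \to \GL_{2g}(\R)$.
Two of them give isogenous abelian varieties exactly when they are conjugate under $\GL_{2g}(\Q)$.
Fix a point $h$ above $s$, and let $M$ be its Mumford--Tate group, which is connected and reductive.
Let $C$ be the centraliser of $M$ in $\GL_{2g}(\R)$, and put
\[ T = \{ a \in \GL_{2g}(\R) \mid aM_\R a^{-1} \subset H_\R \}. \]

We claim that each double coset $H(\R)^+aC$ in $T$ is open in~$T$.
After conjugating $M_\R$ and $C$ by $a$, it suffices to treat a neighbourhood of $a=1$.
Choose an $M_\R$-stable complement $\mathfrak n$ to the Lie algebra $\fh_\R$ of $H_\R$ in $\mathfrak{gl}_{2g}(\R)$.
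An element of $T$ near $1$ has the form $e^we^v$ with $w \in \fh_\R$ and $v \in \mathfrak n$ small, and then $e^v \in T$.
Hence $e^v e^{-mvm^{-1}} = (e^v m e^{-v})m^{-1}$ lies in $H(\R)$ for every $m \in M(\R)$.
The map $v \mapsto H(\R)e^v$ is injective near $0 \in \mathfrak n$, so $mvm^{-1} = v$ for $m$ near~$1$.
As $M$ is connected, $e^v \in C$, which proves the claim.
Being semialgebraic, $T$ has finitely many components, and hence finitely many double cosets.

For each $x \in \Sigma$ choose $a_x \in \GL_{2g}(\Q)$ conjugating $h$ to~$x$.
It conjugates $M$ to the Mumford--Tate group of $x$, so it lies in $T$ and defines a $\Q$-homomorphism $\phi_x \colon M \to H$.
Suppose that $a_x$ and $a_y$ are in the same double coset, where $x = (x_1,x_2)$ and $y = (y_1,y_2)$.
It suffices to show that $(x_1,y_2) \in \Sigma$.

We have $\phi_y = b\phi_xb^{-1}$ for some $b \in H(\R)^+$.
Write $b = b_1b_2$, where $b_i \in H(\R)^+$ maps into the factor $H_i$ of the adjoint group, and put $\phi = b_2\phi_xb_2^{-1}$.
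Over $\Q$ we have $\fh = \mathfrak z \oplus \fh_1 \oplus \fh_2$, with $\mathfrak z$ the centre.
The first two components of $d\phi$ are those of $d\phi_x$, and the third is that of $d\phi_y$.
So $d\phi$, and hence $\phi$, is defined over~$\Q$.
The matrices intertwining $\phi_x$ with $\phi$ therefore form a vector space defined over~$\Q$.
It contains the invertible real matrix $b_2$, so it contains an invertible rational matrix.
This matrix conjugates $x = \phi_x \circ h$ to $\phi \circ h = (x_1,y_2)$.
\end{proof}

\begin{theorem}[Richard--Yafaev \cite{RY25}]
Conjecture~\ref{conj} is true.
\end{theorem}

\begin{proof}
We use induction on $\dim Z$, starting from the fact that points are weakly special.
If $\dim Z > 0$, write $Z = \iota(S_1 \times Z')$ as in Theorem~\ref{higher}.
Since $\iota$ is finite, $\iota^{-1}(\Lambda)$ meets $S_1 \times Z'$ in a Zariski dense set.
By Lemma~\ref{products}, so does a single product $\Lambda_1 \times \Lambda_2 \subset \iota^{-1}(\Lambda)$.
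Choose $s_1 \in \Lambda_1$.
Then $\Lambda$ meets $Z'' = \iota(\{s_1\} \times Z')$ in a Zariski dense set and $\dim Z'' < \dim Z$, so $Z''$ is weakly special.

By Moonen's theorem~\cite{Moonen}, an irreducible subvariety of $\Ag$ is weakly special if and only if one, or equivalently every, irreducible component of its preimage in $\Hg$ is totally geodesic.
Let $x_1 \in X_1^+$ lie above $s_1$, and let $W$ be an irreducible component of the preimage of $Z'$ in~$X_2^+$.
Then $\{x_1\} \times W$ is a component of $\pi^{-1}(Z'')$, so it is totally geodesic.
Since $X_1^+ \times X_2^+$ is a Riemannian product and is totally geodesic in $\Hg$, the set $X_1^+ \times W$ is totally geodesic too.
It is a component of $\pi^{-1}(Z)$, so $Z$ is weakly special.
\end{proof}

\end{document}
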